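\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\DynFO}{\mathrm{DynFO}}
\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\TC}{\mathrm{TC}^0}

\begin{document}

\title{Maintaining Tree Decompositions with First-Order Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question of whether tree decompositions of graphs of bounded treewidth can be maintained in $\DynFO$. The best previous algorithm iterates its first-order updates $O(\log\log n)$ times. We first show that every ordered graph has a hierarchy of small separators, with highly connected parts, that is definable in first-order logic with connectivity predicates. We deduce that a tree decomposition of width $4k+4$ is definable in this logic on all ordered graphs of treewidth at most $k$. It can therefore be maintained by first-order updates, even under changes of polylogarithmic size. As a second consequence, Courcelle's theorem holds in $\NC$ for graphs given with a depth-first search forest, and all bounded-phase and ordered multi-stack visibly pushdown languages are in $\NC$.
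\end{abstract}

\maketitle

\section*{Introduction}

Most algorithms for graphs of bounded treewidth begin by computing a tree decomposition. Once it is available, any fixed property expressible in monadic second-order logic (MSO) can be checked in linear time \cite{Cou90}. For fixed treewidth, the decomposition itself can be found in linear time \cite{Bod96} and in logarithmic space \cite{EJT10}.

The situation is less clear when the graph changes over time. In the framework of Patnaik and Immerman \cite{PI97}, a dynamic program stores auxiliary relations and redefines them by first-order formulas after each insertion or deletion of an edge. The queries that can be maintained in this way, that is, in constant parallel time, form the class $\DynFO$.

In \cite{DMS19}, Datta et al.\ show that MSO queries are in $\DynFO$ on graphs of bounded treewidth. They name as their main difficulty that one insertion can change a tree decomposition drastically, and they avoid it by working with an outdated decomposition that is recomputed periodically. Whether a decomposition of the \emph{current} graph can be maintained in $\DynFO$, of any width bounded in terms of the treewidth, has remained open (see also \cite{VK21}). In \cite{DKM24}, an intermediate result is obtained: a decomposition can be maintained if the update formulas may be iterated $O(\log\log n)$ times.

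We answer the question positively, by way of a static result. \emph{Separator logic} \cite{Boj21,SSV22} extends first-order logic with predicates saying that two vertices are connected after the deletion of a fixed number of vertices. We prove that, on ordered graphs of treewidth at most $k$, fixed formulas of this logic define a tree decomposition of width at most $4k+4$, together with its ancestor relation (Theorem~\ref{thm-main}). The connectivity predicates are easy to maintain, so the decomposition can be read off afresh after every change (Theorem~\ref{thm-dyn}).

The usual constructions choose each separator as a function of the previous one, so their number of steps grows with the graph. Ours has one round for each separator size $t$. At the start of a round, the work of the earlier rounds is summarized in the torsos, and no large set in a torso, apart from those meeting a few exceptional vertices, has fewer than $t$ neighbours. We then take, for all vertices $v$ at once, the maximal large connected sets with $t$ neighbours whose greatest vertex is $v$. By submodularity, any two of these sets are nested or nearly disjoint. Removing a bounded number of vertices from each set eliminates the overlaps without increasing the number of neighbours. The resulting decomposition satisfies the same invariant for $t+1$.

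The static result also applies to circuit complexity. MSO model checking is in $\NC$ when a tree decomposition is supplied as a term \cite{EJT12}. We show that a depth-first search forest, for instance a Hamiltonian path, can be supplied instead (Theorem~\ref{thm-nc}). This determines the complexity of membership for multi-stack visibly pushdown automata under the bounded-phase and the ordered restriction.

\medskip
\noindent
{\bf Related works:}
The closest work is \cite{DKM24}, where the decomposition is also defined anew from auxiliary relations maintained in $\DynFO$. That definition uses $O(\log\log n)$ iterations and gives a decomposition of logarithmic depth. Ours uses no iteration, and gives no bound on the depth. Boja\'nczyk and Pilipczuk \cite{BP16} construct tree decompositions by MSO transductions. They need no order, but they guess sets of vertices, whereas we quantify only over single vertices. For sequential dynamic algorithms we refer to \cite{Kor25}.

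Several of our tools adapt known ones. Anchored sets are a rooted form of the unbreakable sets of \cite{CLP19}. Firm regions play the role of the titanic sets of \cite{RS91} and of the well-linked sets of \cite{Kor25}. The count in Lemma~\ref{lem-trim} is in the spirit of \cite{FV12}. Our last step applies the recursion of \cite{RS95} to torsos of bounded size.

Membership for bounded-phase \cite{LMP07} and ordered \cite{BCCC96} multi-stack automata was placed in LogCFL by Limaye and Mahajan \cite{LM09}. In the visibly pushdown case, a logarithmic space bound follows from \cite{MP11} and \cite{EJT10}. The $\NC$ bound for one stack is due to Dymond \cite{Dym88}.

\section{Preliminaries}

This section fixes the notation and recalls some standard facts.

\medskip
\noindent
{\bf Graphs:}
Graphs $G=(V,E)$ are finite, simple and undirected. An \emph{ordered graph} also carries an arbitrary linear order $<$ on $V$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. The \emph{order} of $X$ is $|N(X)|$. We write $N_H$ for neighbourhoods in another graph $H$.

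A \emph{region} is a non-empty set of vertices inducing a connected subgraph. The \emph{components} of a set $X$ are the maximal regions contained in it; their neighbourhoods are contained in $N(X)$. Two sets $X,Y$ \emph{touch} if $X$ meets $N[Y]$, and they are \emph{nested} if one contains the other. A region that touches $Y$ and avoids $N(Y)$ is contained in $Y$.

\medskip
\noindent
{\bf Separations:}
A \emph{separation} is a pair $(A,B)$ with $A\cup B=V$ and no edge between its two \emph{interiors} $A\setminus B$ and $B\setminus A$. Its order is $|A,B|=|A\cap B|$, which is at least the order of either interior. If $(A,B)$ and $(A',B')$ are separations, so are the two pairs on the left of the identity
\begin{equation}\label{eq-corner}
|A\cup A',\,B\cap B'|+|A\cap A',\,B\cup B'|=|A,B|+|A',B'|.
\end{equation}
Applying it to $(N[X],V\setminus X)$ together with $(N[Y],V\setminus Y)$, and then together with $(V\setminus Y,N[Y])$, gives
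\begin{align}
|N(X\cap Y)|+|N(X\cup Y)|&\le |N(X)|+|N(Y)|,\label{eq-sub}\\
|N(X\setminus N[Y])|+|N(Y\setminus N[X])|&\le |N(X)|+|N(Y)|.\label{eq-posi}
\end{align}

\medskip
\noindent
{\bf Tree decompositions:}
A \emph{tree decomposition} assigns a \emph{bag} of vertices to each node of a rooted forest, so that each edge lies in a bag and the nodes whose bags contain a given vertex form a non-empty subtree. (A new root with an empty bag turns the forest into a tree.) Its \emph{width} is the largest size of a bag minus one, and $\tw(G)$ is the least width of a tree decomposition of $G$.

\begin{lem}\label{lem-tw}
Let $\tw(G)\le k$ and $W\subseteq V$.
\begin{enumerate}
\item There is a separation of order at most $k+1$ with at most $2|W|/3$ vertices of $W$ in each interior.
\item There is a set $S\supseteq W$ with $|S|\le 2(k+1)|W|$ such that every component of $V\setminus S$ has order at most $2k+2$.
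\end{enumerate}
\end{lem}

\begin{proof}
For (1), see \cite[Lemma 7.20]{CFK15}. Item (2) is the closure argument of \cite{FLMS12}. In a decomposition of width at most $k$ over a tree, mark for each vertex of $W$ a node whose bag contains it, and close the marking under least common ancestors. At most $2|W|$ nodes are marked, and each subtree left by their removal is adjacent to at most two of them. Take for $S$ the union of the marked bags.
\end{proof}

\noindent
{\bf Separator logic:}
The predicate $\conn_j(x,y,z_1,\dots,z_j)$ holds if $x$ and $y$ lie in the same component of $V\setminus\{z_1,\dots,z_j\}$. Throughout, \emph{definable} means definable by a first-order formula over $E$, $<$ and the predicates $\conn_j$. The formula may depend on the numerical constants under discussion, but not on the graph.

\section{Hierarchies of regions}

In this section we describe tree decompositions by families of regions, and explain how such a family can be refined. We fix a constant $K\ge1$.

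\begin{defi}[Hierarchy]
A \emph{hierarchy} is a family $\m H$ of regions that contains all components of $V$, and in which any two members that touch are nested. The \emph{children} of $C\in\m H$ are the maximal members properly contained in $C$. The \emph{core} $T(C)$ is the set of vertices of $C$ that are in no child, and the \emph{bag} of $C$ is $\beta(C)=T(C)\cup N(C)$.
\end{defi}

Distinct children of $C$ do not touch. Hence $T(C)\neq\emptyset$, since $C$ is connected, and $N(D)\subseteq\beta(C)$ for every child $D$. Each vertex $v$ lies in exactly one core, that of the smallest member $C_v$ containing it.

The bags, on the forest given by inclusion, form a tree decomposition. Indeed, if $uv$ is an edge then $C_u$ and $C_v$ touch, say $C_u\subseteq C_v$, and then $u,v\in\beta(C_u)$. If $v\in N(D)$ for a member $D$, then $v$ is also in the bag of the parent of $D$, so every node whose bag contains $v$ is joined to $C_v$ through such nodes.

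\subsection{Torsos and refinements}

The \emph{torso} of a member $C$ is the graph $H$ obtained from the subgraph induced by $\beta(C)$ by making $N(D)$ a clique for every child $D$. The \emph{lift} of a set $X\subseteq T(C)$ is
\[
X^+=X\cup\bigcup\{D \mid D\text{ is a child of }C\text{ and }N(D)\cap X\neq\emptyset\}.
\]
We have $T(C)^+=C$, and lifting preserves inclusion. We speak of $H$-regions and $H$-components when connectivity is taken in $H$.

\begin{lem}\label{lem-lift}
For $X\subseteq T(C)$ we have $N(X^+)=N_H(X)$, and the components of $X^+$ are the lifts of the $H$-components of $X$. Two subsets of $T(C)$ touch in $H$ if and only if their lifts touch in $G$.
\end{lem}

\begin{proof}
Every child adjacent to $X$ is contained in $X^+$. So a vertex of $N(X^+)$ lies in $\beta(C)\setminus X$, and it is adjacent to $X$ or lies in a set $N(D)$ that meets $X$. This describes exactly $N_H(X)$. It follows that $Y^+$ meets $N[X^+]$ if and only if $Y$ meets $N_H[X]$ or the two lifts share a child $D$. In the latter case $X$ and $Y$ both meet the clique $N(D)$, and so they touch in $H$. Finally, the lift of an $H$-region is connected, because each added edge can be replaced by a path through a child.
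\end{proof}

\begin{lem}\label{lem-refine}
For each $C\in\m H$, let $\m L_C$ be a family of subsets of $T(C)$ that are regions of the torso of $C$, any two of which are nested if they touch in that torso. Adding all their lifts to $\m H$ gives a hierarchy. For $L\in\m L_C$, the new core of $L^+$ is $L\setminus\bigcup\{L'\in\m L_C\mid L'\subsetneq L\}$. If $T(C)\notin\m L_C$, the new core of $C$ is $T(C)\setminus\bigcup\m L_C$.
\end{lem}

\begin{proof}
Let $L\in\m L_C$, and let $C'\in\m H$ touch $L^+$. Then $C'$ and $C$ are nested. Either $C'\supseteq C\supseteq L^+$, or $C'$ lies in a child of $C$. That child touches $L^+$ and avoids $N(L^+)\subseteq\beta(C)$, so it is contained in $L^+$. This deals with a lift and an old member. It also deals with two lifts coming from different members $C'\subsetneq C$, since $C'$ then touches the lift coming from $C$. Two lifts coming from the same member are handled by Lemma~\ref{lem-lift}. The description of the cores follows, as the only members inside $C$ that meet $T(C)$ are $C$ and the lifts of the sets of $\m L_C$.
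\end{proof}

\subsection{Firm regions}

The added cliques can destroy small separations. The next notion guarantees that they do not.

\begin{defi}[Firm region]
A region $D$ is \emph{firm} if, for every separation $(A,B)$ of $G$ of order at most $K$, one of the separations $(A\cup N[D],\,B\setminus D)$ and $(A\setminus D,\,B\cup N[D])$ has order at most $|A,B|$.
\end{defi}

\begin{lem}\label{lem-firm}
Let $D$ be a region and $(A,B)$ a separation. If $N(D)\subseteq A$, or if $|N(D\setminus B)|\ge|N(D)|$, then $|A\cup N[D],\,B\setminus D|\le|A,B|$.
\end{lem}

\begin{proof}
In the first case, $(A\cup N[D])\cap(B\setminus D)\subseteq A\cap B$. In the second case, apply \eqref{eq-corner} with $(A',B')=(N[D],V\setminus D)$. The separation $(A\cap A',B\cup B')$ has $D\setminus B$ as an interior, so its order is at least $|N(D)|=|A',B'|$.
\end{proof}

\begin{lem}\label{lem-transfer}
Let $C$ be a member of a hierarchy, with torso $H$, all of whose children are firm. For every separation $(A,B)$ of $G$ of order at most $K$, there is a separation $(A',B')$ of $H$ of order at most $|A,B|$ with $A\cap\beta(C)\subseteq A'$ and $B\cap\beta(C)\subseteq B'$.
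\end{lem}

\begin{proof}
Treat the children $D$ one after another, each time replacing the current separation by the one that firmness provides. The step for $D$ puts $N[D]$ into one side, and removes only vertices of $D$ from the other. No step therefore removes a vertex of $\beta(C)$ from a side. At the end, each clique $N(D)$ lies in one side, and we restrict both sides to $\beta(C)$.
\end{proof}

\subsection{Definable hierarchies}\label{sec-def}

Let $a$ be a constant. A tuple $(v,s_1,\dots,s_a)$ is a \emph{name} of the component of $v$ in the complement of $\{s_1,\dots,s_a\}\setminus\{v\}$. The named sets are exactly the regions of order at most $a$, and membership in a named set is definable. A hierarchy whose members have order at most $a$ is \emph{definable} if the set of names of its members is.

Formulas can thus quantify over regions of bounded order, as well as over sets of bounded size. They can take neighbourhoods and Boolean combinations of definable sets, compare their sizes with constants, and refer to their extreme elements. They can also select, among the sets of bounded size with a definable property, the first one by size and then lexicographically.

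In a definable hierarchy, the children, the core, the bag and the torso $H$ of a member $C$ are definable from a name of $C$. Formulas can also quantify over the $H$-regions $X\subseteq T(C)$ with $|N_H(X)|$ bounded. By Lemma~\ref{lem-lift}, these are the sets $Z\cap T(C)$ where $Z$ is a region of bounded order with $Z=(Z\cap T(C))^+$. In particular, the $H$-components of a definable subset of $T(C)$ of bounded order in $H$ are definable, and so are their lifts.

\section{Defining an anchored hierarchy}

In this section we construct, in every ordered graph, a definable hierarchy whose cores are highly connected in the following sense.

\begin{defi}[Anchored member]
A member $C$ of a hierarchy is \emph{$(t,q)$-anchored} if there is a set $R\subseteq T(C)$ with $|R|\le q$, called an \emph{anchor}, such that every $Z\subseteq C\setminus R$ with $|N(Z)|<t$ satisfies $|Z\cap T(C)|\le q$.
\end{defi}

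\begin{thm}\label{thm-anchored}
For every $K\ge1$ there are a constant $q$ and a definable hierarchy in which, for every ordered graph, all members are firm, have order at most $K$, and are $(K+1,q)$-anchored.
\end{thm}

The proof occupies the remainder of the section. We start from a hierarchy that removes large families of regions with a common neighbourhood, and we refine it $K+1$ times.

\subsection{The initial hierarchy}

Two regions are \emph{twins} if they have the same neighbourhood $S$. Distinct twins are distinct components of $V\setminus S$, and so they are disjoint. A region $D$ is \emph{spare} if it has order at most $K$, its class of twins has more than $K$ elements, and some twin of $D$ contains a vertex smaller than all vertices of $D$. Let $\m H_0$ consist of the components of $V$ and the spare regions.

\begin{lem}\label{lem-init}
$\m H_0$ is a definable hierarchy. Its members are firm and have order at most $K$.
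\end{lem}

\begin{proof}
Definability and the bound on the order are clear. Let $D,D'\in\m H_0$ touch, and put $S=N(D)$ and $S'=N(D')$. If $D'$ avoids $S$ then $D'\subseteq D$, and symmetrically. Suppose then that $D'$ meets $S$ and $D$ meets $S'$, so that both regions are spare.

Some twin of $D'$ avoids $S$, as there are more than $K$ of them. This twin is connected and adjacent to every vertex of $S'$. Hence $S'\setminus S$ lies in a single component of $V\setminus S$, which must be $D$. Likewise $S\setminus S'\subseteq D'$. It follows that $N(D\cup D')\subseteq S\cap S'$. By symmetry, assume that the least vertex of $D\cup D'$ lies in $D$. Every twin of $D$ avoids $S$ and is adjacent to a vertex of $S\cap D'$, so it is contained in $D\cup D'$. This contradicts the fact that $D$ is spare. Thus $\m H_0$ is a hierarchy.

Let $(A,B)$ have order at most $K$. If $D$ is spare, one of its twins avoids $A\cap B$ and so lies in an interior. Then $N(D)\subseteq A$ or $N(D)\subseteq B$. The same holds trivially if $D$ is a component of $V$. By Lemma~\ref{lem-firm}, $D$ is firm.
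\end{proof}

Put $g=K2^K$.

\begin{lem}\label{lem-few}
Let $C$ be a member, with torso $H$, of a hierarchy that contains $\m H_0$. Every $X\subseteq T(C)$ with $|N_H(X)|\le K$ has at most $g$ $H$-components.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-lift} we may count the components of $X^+$. Each of them lies in $C$ and meets $T(C)$. If one is spare, then it is a member of the hierarchy, so it equals $C$ and is the only component. Otherwise, note that their neighbourhoods are among the at most $2^K$ subsets of $N_H(X)$, and that a class of twins of order at most $K$ has at most $K$ elements that are not spare.
\end{proof}

\subsection{One round of refinement}

\begin{prop}\label{prop-round}
Let $0\le t\le K$, and let $\m H\supseteq\m H_0$ be a definable hierarchy whose members are firm, have order at most $K$, and are $(t,q)$-anchored. Then there are a constant $q'$ and a definable hierarchy $\m H'\supseteq\m H$ whose members are firm, have order at most $K$, and are $(t+1,q')$-anchored.
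\end{prop}

We use the constants
\[
p=2q+K,\qquad c=t\sum_{\ell=1}^{q+1}(q+t)^\ell,\qquad e=c+gp,\qquad q'=K+ge.
\]
All members of $\m H$ are refined simultaneously. Fix a member $C$, with core $T$ and torso $H$, and let $R$ be its first anchor. By Lemma~\ref{lem-lift}, applied to $X^+\subseteq C\setminus R$,
\begin{equation}\label{eq-exp}
X\subseteq T\setminus R\ \text{ and }\ |X|>q\quad\Longrightarrow\quad |N_H(X)|\ge t .
\end{equation}

An $H$-region $X\subseteq T\setminus R$ is \emph{tight} if $|X|>p$ and $|N_H(X)|\le t$. It is \emph{saturated} if it is tight and no tight proper superset of $X$ has the same greatest vertex. Every tight set is contained in a saturated set with the same greatest vertex. If $Y\subsetneq X$ are both saturated, then $\max Y<\max X$.

\begin{lem}\label{lem-nested}
If $X$ and $Y$ are saturated, $\max Y\le\max X$ and $|X\cap Y|>q$, then $Y\subseteq X$.
\end{lem}

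\begin{proof}
By \eqref{eq-exp}, $|N_H(X\cap Y)|\ge t$. By \eqref{eq-sub}, applied in $H$, $|N_H(X\cup Y)|\le t$. So $X\cup Y$ is tight and has the same greatest vertex as $X$. It therefore equals $X$.
\end{proof}

Saturated sets that are not nested may still touch, so we trim them. For saturated $X$, let
\[
X^\circ=X\setminus\bigcup\{N_H[Y]\mid Y\text{ is saturated and not nested with }X\},
\]
and let $X^*$ be the union of the $H$-components of $X^\circ$ that have more than $p$ vertices.

\begin{lem}\label{lem-trim}
Let $X$ and $X'$ be saturated.
\begin{enumerate}
\item If $X\subseteq X'$, then $X^*\subseteq X'^*$. If $X$ and $X'$ are not nested, then $X^*$ and $X'^*$ do not touch in $H$.
\item $|N_H(X^\circ)|\le t$.
\item $|X\setminus X^*|\le e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X\subseteq X'$, and let $Y$ be saturated and nested with $X$. Then $Y\subseteq X'$ or $|Y\cap X'|\ge|X|>q$. In both cases $Y$ is nested with $X'$, by Lemma~\ref{lem-nested}. Hence $X^\circ\subseteq X'^\circ$, and so $X^*\subseteq X'^*$. If $X$ and $X'$ are not nested, then $X^\circ$ avoids $N_H[X']$ by definition.

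\medskip
For the other two items, let $Y$ be saturated and not nested with $X$. By Lemma~\ref{lem-nested},
\begin{equation}\label{eq-overlap}
|X\cap Y|\le q,\qquad |X\cap N_H[Y]|\le q+t,\qquad |Y\cap N_H[X]|\le q+t.
\end{equation}

(2) Let $U\subseteq X$ satisfy $|N_H(U)|\le t$. The set $Y\setminus N_H[U]$ has more than $p-q-t\ge q$ vertices, so it has order at least $t$ in $H$ by \eqref{eq-exp}. Then \eqref{eq-posi} gives $|N_H(U\setminus N_H[Y])|\le t$. Starting from $U=X$ and removing the sets $N_H[Y]$ one at a time, we obtain the claim.

\medskip
(3) Call a vertex of $H$ \emph{light} if it has at most $q+t$ $H$-neighbours in $X$. This notion depends on $X$ only, and by \eqref{eq-overlap} all vertices of $Y$ are light.

Let $w\in X\cap N_H[Y]$. Since $Y$ is an $H$-region not contained in $X$, there is a path in $H$ from $Y\setminus X$ to $w$ whose vertices other than $w$ are all in $Y$. Let $u_0,\dots,u_\ell=w$ be the part of this path that starts at its last vertex outside $X$. Then $u_0\in N_H(X)$, the vertices $u_1,\dots,u_\ell$ are in $X$, and $u_0,\dots,u_{\ell-1}$ are light. Moreover $1\le\ell\le q+1$, because $u_1,\dots,u_{\ell-1}\in X\cap Y$.

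There are at most $t$ choices for $u_0$, and at most $q+t$ for each subsequent vertex. So there are at most $c$ such paths for all sets $Y$ together, and $|X\setminus X^\circ|\le c$. By (2) and Lemma~\ref{lem-few}, $X^\circ$ has at most $g$ $H$-components. Hence $|X^\circ\setminus X^*|\le gp$.
\end{proof}

Let $\m L_C$ be the family of all $H$-components of the sets $X^*$, for $X$ saturated. Suppose that a component $L$ of $X^*$ and a component $L'$ of $X'^*$ touch in $H$. By Lemma~\ref{lem-trim}(1), we may assume that $X^*\subseteq X'^*$, and then $L\subseteq L'$. So Lemma~\ref{lem-refine} applies, and we let $\m H'$ be the resulting hierarchy. Below, $T$, $H$ and lifts continue to refer to $\m H$.

\begin{lem}\label{lem-new}
$\m H'$ is definable, and its members are firm and have order at most $K$.
\end{lem}

\begin{proof}
A set $R\subseteq T$ of size at most $q$ is an anchor if and only if, for every $S$ with $|S|<t$, the components of $V\setminus S$ contained in $C\setminus R$ have at most $q$ vertices of $T$ in total. So the first anchor is definable from a name of $C$. By Section~\ref{sec-def} we can quantify over tight sets, and hence define the saturated sets and the sets $X^\circ$. By Lemma~\ref{lem-trim}(2), the sets of $\m L_C$ and their lifts are then definable too.

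Let $L\in\m L_C$. By Lemmas~\ref{lem-lift} and \ref{lem-trim}(2), $|N(L^+)|\le t\le K$. Let $(A,B)$ be a separation of $G$ of order at most $K$. As $|L|>2q+K$, one interior, say $A\setminus B$, contains more than $q$ vertices of $L$. Then $L^+\setminus B$ is a subset of $C\setminus R$ with more than $q$ vertices in $T$. So $|N(L^+\setminus B)|\ge t\ge|N(L^+)|$, and Lemma~\ref{lem-firm} shows that $L^+$ is firm.
\end{proof}

\begin{lem}\label{lem-progress}
Every member of $\m H'$ is $(t+1,q')$-anchored.
\end{lem}

\begin{proof}
Let $C'$ be a member of $\m H'$ that comes from $C$, and let $T'\subseteq T$ be its core in $\m H'$. We first choose a set $R'\subseteq T'$ such that
\begin{equation}\label{eq-key}
\text{every tight set }U\subseteq C'\setminus R'\text{ satisfies }|U\cap T'|\le e.
\end{equation}
Given such a $U$, let $Y\supseteq U$ be saturated with $\max Y=\max U$. By Lemma~\ref{lem-trim}(3), it suffices to show that $Y^*$ avoids $T'$.

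\medskip
\noindent
{\bf Case 1.} $C'=C$ and $T\notin\m L_C$. Take $R'=R$. We have $T'=T\setminus\bigcup\m L_C$, so $R\subseteq T'$, and every set $Y^*$ avoids $T'$.

\medskip
\noindent
{\bf Case 2.} $C'=L^+$ with $L\in\m L_C$. Choose a saturated set $X$, minimal under inclusion, such that $L$ is an $H$-component of $X^*$. Take $R'=L\cap\{\max X\}$.

To see that $R'\subseteq T'$, consider a set $L'\subsetneq L$ of $\m L_C$, a component of $X'^*$ say. By Lemma~\ref{lem-trim}(1), $X'$ is nested with $X$, and $X\subseteq X'$ would give $L\subseteq L'$. So $X'\subsetneq X$, and $\max X\notin L'$.

Now $U\subseteq X\setminus\{\max X\}$, so $\max Y<\max X$. Also $|X\cap Y|\ge|U|>q$. Lemma~\ref{lem-nested} gives $Y\subsetneq X$, and so $Y^*\subseteq X^*$. An $H$-component of $Y^*$ that meets $L$ is therefore contained in $L$. It differs from $L$ by the minimality of $X$. Thus $Y^*$ avoids $T'$.

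\medskip
In both cases $|R'|\le q'$, and $C'\setminus R'$ avoids $R$. We check that $R'$ is an anchor. Let $Z\subseteq C'\setminus R'$ have order at most $t$. Apply Lemma~\ref{lem-transfer}, in $\m H$, to $C$ and $(N[Z],V\setminus Z)$. We obtain a separation $(A',B')$ of $H$ of order at most $t$. Its interior $W=A'\setminus B'$ satisfies
\[
W\subseteq Z\cap T,\qquad |N_H(W)|\le t,\qquad |(Z\cap T)\setminus W|\le t.
\]
By Lemma~\ref{lem-few}, $W$ has at most $g$ $H$-components. Each of them has at most $p\le e$ vertices or is tight. By \eqref{eq-key}, each has at most $e$ vertices in $T'$. Hence $|Z\cap T'|\le t+ge\le q'$.
\end{proof}

Lemmas~\ref{lem-new} and \ref{lem-progress} establish Proposition~\ref{prop-round}.

\begin{proof}[Proof of Theorem~\ref{thm-anchored}]
The members of $\m H_0$ are $(0,0)$-anchored, since no set has negative order. By Lemma~\ref{lem-init}, we can apply Proposition~\ref{prop-round} successively for $t=0,1,\dots,K$, starting from $\m H_0$.
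\end{proof}

\section{Defining a tree decomposition of small width}

We now specialize to graphs of bounded treewidth. We represent a tree decomposition by three relations on $V$: a set of vertices that serve as nodes, the ancestor relation between them, and the relation ``$y$ is in the bag of node $x$''.

\begin{thm}\label{thm-main}
For every $k$ there are three formulas of separator logic that define a tree decomposition of every ordered graph $G$. Its width is at most $4k+4$ whenever $\tw(G)\le k$.
\end{thm}

Let $K=2k+2$, and let $q$ and $\m H$ be given by Theorem~\ref{thm-anchored}. We show that the cores have bounded size, and then that each torso can be decomposed with small width. Put $s=2(k+1)(q+K)$ and $w=s+2^sq$.

\begin{lem}\label{lem-core}
If $\tw(G)\le k$, then $|T(C)|\le w$ for every $C\in\m H$.
\end{lem}

\begin{proof}
Let $R$ be an anchor of $C$. Lemma~\ref{lem-tw}(2) gives a set $S\supseteq R\cup N(C)$ of size at most $s$ such that all components of $V\setminus S$ have order at most $K$. Those that meet $T(C)$ are contained in $C\setminus R$. Group them according to their neighbourhoods. There are at most $2^s$ groups. The union of a group has order at most $K$, so it contains at most $q$ vertices of $T(C)$.
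\end{proof}

Fix $C\in\m H$ with torso $H$. An $H$-region $L\subseteq T(C)$ is \emph{admissible} if $|N_H(L)|\le3k+3$. By Lemma~\ref{lem-lift}, $T(C)$ is admissible. A \emph{splitter} of $L$ is a non-empty set $S\subseteq L$ of size at most $k+2$ such that all $H$-components of $L\setminus S$ are admissible.

\begin{lem}\label{lem-split}
If $\tw(G)\le k$, then every admissible set $L$ has a splitter.
\end{lem}

\begin{proof}
Choose $v\in L$ and put $W=N_H(L)\cup\{v\}$, so that $|W|\le3k+4$. By Lemma~\ref{lem-tw}(1), $G$ has a separation of order at most $k+1$ with at most $2k+2$ vertices of $W$ in each interior. By Lemma~\ref{lem-transfer}, so does $H$, since each new interior is contained in an old one. Call this separation $(A,B)$, and let $S=\{v\}\cup(A\cap B\cap L)$.

An $H$-component $L'$ of $L\setminus S$ lies in one interior, say $A\setminus B$. Its $H$-neighbours lie in $A$, and also in $N_H(L)\cup S\subseteq W\cup(A\cap B)$. So there are at most $(2k+2)+(k+1)$ of them.
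\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $C\in\m H$, let $\m L_C$ be the least family that contains $T(C)$ and, with each set $L$, the $H$-components of $L$ minus its first splitter. If $|T(C)|>w$, or if some set in this process has no splitter, put $\m L_C=\emptyset$ instead. Two sets of $\m L_C$ that touch in $H$ are nested, so Lemma~\ref{lem-refine} yields a hierarchy $\m H'$. Its members have order at most $3k+3$.

When $|T(C)|\le w$, the family $\m L_C$ is determined by the isomorphism type of the ordered graph $H$ with $T(C)$ marked. This graph has at most $w+K$ vertices, so there are finitely many types, and a formula can list them. Hence $\m H'$ is definable. Representing each member by the least vertex of its core, we obtain the three formulas.

If $\tw(G)\le k$, then by Lemmas~\ref{lem-core} and \ref{lem-split} no family $\m L_C$ is empty. So every member of $\m H'$ is a lift $L^+$, and its bag is the union of $N_H(L)$ and a splitter of $L$. This bag has at most $(3k+3)+(k+2)=4k+5$ vertices.
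\end{proof}

\section{Dynamic and parallel complexity}

Theorem~\ref{thm-main} gives a tree decomposition in every setting where the predicates $\conn_j$ are available. This section treats two such settings.

\subsection{Maintaining a tree decomposition}

We use the model of \cite{DMS19}. The vertex set is fixed and has size $n$, and the edge relation and the auxiliary relations are initially empty. After each change, every auxiliary relation is redefined by a first-order formula that has access to the old relations and to the change. We rely on two results.
\begin{itemize}
\item Reachability can be maintained under changes of single edges, with no built-in relations \cite{DKM18}. (The undirected case, which is all we need, goes back to \cite{PI97}.)
\item For every constant $d$, undirected reachability can be maintained under insertions and deletions of up to $(\log n)^d$ edges at a time, if the formulas may use built-in relations $<$, $+$ and $\times$ \cite{DKM20}.
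\end{itemize}

\begin{thm}\label{thm-dyn}
For every $k$, a tree decomposition of an undirected graph can be maintained in $\DynFO$ under insertions and deletions of edges, so that its width is at most $4k+4$ at every moment when the graph has treewidth at most $k$. With built-in $<$, $+$ and $\times$, the same holds under changes of $(\log n)^d$ edges, for every constant $d$.
\end{thm}

\begin{proof}
The formulas of Theorem~\ref{thm-main} mention finitely many predicates $\conn_j$. To maintain one of them, run one copy of the reachability program for each tuple $(z_1,\dots,z_j)$, and let this copy ignore all edges incident with a vertex $z_i$. This adds $j$ arguments to each auxiliary relation, and the updates remain first-order. Substituting the updated relations into the formulas of Theorem~\ref{thm-main} gives first-order update formulas for the decomposition. This proves the theorem when an order is built in.

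Without a built-in order, call a vertex \emph{active} once it has been an endpoint of an inserted edge. Order the active vertices by the time they became active, breaking a tie by the order of the two parameters of the insertion. This order has first-order updates. Apply the formulas to the graph induced by the active vertices. Every other vertex is isolated, and becomes a root whose bag contains only itself.
\end{proof}

No promise on the sequence of changes is needed. The treewidth may exceed $k$ for any length of time, and the bound on the width holds again as soon as it returns to $k$.

\subsection{Model checking in $\NC$}

All circuit classes are DLOGTIME-uniform. A \emph{depth-first search forest} of $G$ is a rooted spanning forest of $G$ such that every edge of $G$ joins a vertex to one of its ancestors. The following fact appears in \cite[Section 6.1]{MOS26}; we include the short argument.

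\begin{lem}\label{lem-dfs}
Each $\conn_j$ is first-order definable from $E$ and the ancestor relation of a depth-first search forest.
\end{lem}

\begin{proof}
Let $S$ be the set of deleted vertices, and call \emph{pieces} the trees left when $S$ is removed from the forest. Lying in the same piece is first-order definable from the ancestor relation. At most $j$ pieces contain the parent of a vertex of $S$; call them \emph{upper}. Any other piece is closed under descendants, so every edge between two distinct pieces has an end in an upper piece. A shortest sequence of adjacent pieces from $x$ to $y$ therefore has at most $2j+1$ terms, and its existence is a first-order property.
\end{proof}

We use the following theorem of Elberfeld, Jakoby and Tantau \cite{EJT12}. For a fixed MSO sentence and a fixed width, model checking is in $\NC$ when the input structure comes with a tree decomposition of that width in term representation, that is, with its tree written as a string of brackets.

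\begin{thm}\label{thm-nc}
Fix $k$ and an MSO sentence $\varphi$. The following problem is in $\NC$: given a finite relational structure and the ancestor relation of a depth-first search forest of its Gaifman graph $G$, decide whether $\tw(G)\le k$ and the structure satisfies $\varphi$.
\end{thm}

\begin{proof}
The input encoding orders the vertices. By Theorem~\ref{thm-main} and Lemma~\ref{lem-dfs}, a constant-depth circuit computes the three relations of a tree decomposition. If some bag has more than $4k+5$ vertices, then $\tw(G)>k$ and we reject.

Otherwise, add a root with an empty bag, and order siblings by $<$. The left-to-right order of the opening and closing brackets of the nodes is first-order definable from the ancestor relation. The position of a bracket is found by counting the brackets that precede it. So the term representation is computable in $\TC\subseteq\NC$. The property $\tw(G)\le k$ is expressible in MSO, as it is given by finitely many excluded minors \cite{RS04}. We apply the theorem of \cite{EJT12} to its conjunction with $\varphi$.
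\end{proof}

In a \emph{multi-stack visibly pushdown automaton} \cite{LMP07}, each input letter is internal, or a push on a given stack, or a pop on a given stack. A word $u$ thus determines a structure on its positions, with the letters, the successor relation, and one relation for each stack that matches pushes with pops. Let $G_u$ be its Gaifman graph. The word has \emph{$r$ phases} if it splits into $r$ factors, each of which pops from at most one stack. It is \emph{ordered} if a symbol is popped from a stack only when all earlier stacks are empty. For a fixed number of stacks, and fixed $r$, both conditions bound $\tw(G_u)$ \cite{MP11}.

\begin{cor}\label{cor-mvpa}
For every multi-stack visibly pushdown automaton and every $k$, the set of accepted words $u$ with $\tw(G_u)\le k$ is in $\NC$. So are the set of accepted words with $r$ phases, for every $r$, and the set of accepted ordered words. Each of these three classes contains an $\NC$-complete language.
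\end{cor}

\begin{proof}
The matching relations are computable in $\TC$ by comparing numbers of pushes and pops. The successor relation is a Hamiltonian path of $G_u$, and so a depth-first search tree, whose ancestor relation is the order of the positions. Acceptance is expressible in MSO, by labelling each position with a transition, and so are the two conditions on words. Hence Theorem~\ref{thm-nc} applies. Each class contains all regular languages, and some of these are $\NC$-complete \cite{Bar89}.
\end{proof}

\section{Conclusion}

On an ordered graph of treewidth at most $k$, a tree decomposition of width $4k+4$ is first-order definable from connectivity under a bounded number of vertex deletions. This places the maintenance of tree decompositions in $\DynFO$, and places multi-stack visibly pushdown languages of bounded treewidth in $\NC$.

Our formulas are very large, because each round increases the constant $q$ exponentially. We do not know whether the optimal width $k$ can be maintained by first-order updates. It would also be interesting to obtain decompositions of logarithmic depth, as in \cite{DKM24}, and to extend the method to rank-width.

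\end{document}
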